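# The detection boundary for common breaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do the equations of a system break at the same dates? Oka and Perron proposed a likelihood ratio test for a fixed number of equations with strongly identified breaks, and left large systems open. We determine how small a departure from common breaks can be detected, for any number $n$ of equations and with no lower bound on the break sizes. For regressions with multiple breaks and fixed trimming, the minimax squared distance from the null is of order $\sqrt n$, whatever the sample size $T$. The likelihood ratio test needs order $n$. For a single mean shift without trimming, the order is $n\log(1+\sqrt{\log T/n})$. In that model we also find the exact asymptotic constant for every relation between $n$ and $T$.

## 1. Problem and results

### 1.1 The problem

We observe
$$y_{it}=x_{it}'\gamma_{it}+u_{it},\qquad i\le n,\quad t\le T,$$
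with nonrandom regressors $x_{it}\in\mathbb R^p$. A vector of dates $K=(k_1<\dots<k_M)$ is *admissible* if each of the $M+1$ regimes into which it cuts $(0,T]$ has length at least $m$. Let $\mathcal V_i(K)\subset\mathbb R^T$ be the space of mean vectors of equation $i$ whose coefficients are constant within these regimes. Let $P_{i,K}$ be the orthogonal projection onto it.

The mean $\theta_i$ of equation $i$ lies in $\mathcal V_i(K_i)$ for an unknown admissible $K_i$. Any of its jumps may be zero. Put
$$d_i(K)=\|(I-P_{i,K})\theta_i\|^2,\qquad D(K)=\sum_i d_i(K),\qquad D=\min_K D(K).$$
The common breaks hypothesis is $H_0:D=0$. With independent $N(0,1)$ errors, $D$ is twice the Kullback–Leibler distance to the null, that is, the population value of the likelihood ratio (LR) statistic.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The maximin power and the minimax separation are
$$\operatorname{pow}(\rho)=\sup_{\phi}\ \inf_{D\ge\rho}E\phi,\qquad \rho^*=\inf\{\rho:\operatorname{pow}(\rho)\ge1-\beta\},$$
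where $\phi$ ranges over tests of level $\alpha$ on the whole null.

### 1.2 Previous results

Oka and Perron (2018) derive the null limit of the LR statistic for fixed $n$ and breaks of size $v_T\to0$ with $\sqrt T v_T/\log T\to\infty$. They prove consistency and nontrivial local power, and name systems with many equations as a topic for future research. Kim, Oka, Estrada and Perron (2020) treat joined segmented trends.

For panels with cross-sectionally independent errors, Jiang and Kurozumi (2021) give a CUSUM test, its null limit and its consistency. Bonnerjee, Karmakar, Cheng and Wu give a bootstrap test for synchronized mean changes. To my knowledge, no minimax lower bound and no optimal test were known for this hypothesis.

Minimax theory does exist for a different problem, that of testing "no break" against "one common break" (Enikeeva and Harchaoui, 2019; Liu, Gao and Samworth, 2021). Without sparsity or trimming, its rate is $\sqrt{n\log\log T}\vee\log\log T$. That null is a single linear space. Ours is a union of spaces, with nuisance breaks of unknown size at unknown dates.

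### 1.3 New results

Let $\Omega$ be the covariance matrix of all the errors, and $\Omega_{ii}$ that of equation $i$. Assume $\Omega_{ii}\preceq I$ and $\Omega\preceq\omega I$ for a known $\omega\in[1,n]$. Write $G_i(a,b)=\sum_{a<t\le b}x_{it}x_{it}'$. Our design condition is:

**(D)** For some integer $1\le h\le m/6$ and some $\lambda>0$, we have $G_i(a,b)\succeq\lambda G_i(0,T)\succ0$ whenever $b-a\ge h$.

This implies that $T/h$, $T/m$ and $M$ are bounded in terms of $\lambda$. It allows trends and, by conditioning, strictly exogenous stationary or integrated regressors. We consider two settings.

**(G) Gaussian errors.** Condition (D) holds and $u\sim N(0,\Omega)$ with $\Omega$ known. Serial and cross-sectional correlation are allowed. The jumps are unrestricted.

**(S) Unknown error law and covariance.** The error vector at time $t$ is $\Gamma\eta_t$. All entries of the $\eta_t$ are independent, with mean 0, variance 1 and sub-Gaussian norm at most $\kappa$. Their laws and $\Gamma$ are unknown. Also $m\ge\nu T$, $\|x_{it}\|\le1$, $G_i(a,a+\ell)\succeq\lambda_0I$ for all $a$, and coefficient jumps have norm at most $B$. Finally, $T$ exceeds a constant depending on these parameters.

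**Theorem 1.**

(a) Under (G) or (S), $\rho^*\le C\sqrt{n\omega}$.

(b) If (D) holds, the errors are independent $N(0,1)$, $n\ge2$ and $(M+2)m\le T$, then $\rho^*\ge c\sqrt n$.

The constants depend only on $\alpha,\beta,p$ and $\lambda$, or under (S) on $\alpha,\beta,p,\kappa,\nu,\ell,\lambda_0,B$.

For example, suppose half of $n$ independent series shift by $\delta$ at one date and the rest shift $\Delta$ periods later. Then $D\asymp n\delta^2\Delta$, so a lag $\Delta\gtrsim1/(\delta^2\sqrt n)$ is detected. This is $\sqrt n$ times finer than the precision $1/\delta^2$ of any individual date estimate.

The *mean-shift model* is the case $M=p=1$, $x_{it}=1$, with independent $N(0,1)$ errors and unrestricted jumps. Here we allow any trimming $1\le m\le T/3$. Set
$$L=\log\frac{T-m}{m},\qquad \Psi(b)=\int_{\mathbb R}\big(\cosh(be^{-|s|})-1\big)\,ds,\qquad z_\alpha=\Phi^{-1}(1-\alpha).$$
Without trimming, $L=\log(T-1)$.

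**Theorem 2.** Consider the mean-shift model with $n\ge2$.

(a) If $L\to\infty$ and $L=O(n)$, then uniformly in $\rho>0$,
$$\operatorname{pow}(\rho)=\Phi\Big(\sqrt{n\Psi(\rho/n)/L}-z_\alpha\Big)+o(1).$$
If $n/L\to\infty$, this equals $\Phi(\rho/\sqrt{2nL}-z_\alpha)+o(1)$.

(b) If $n/L\to0$, put
$$b=\begin{cases}\log(L/n),&n\ge L^{1/3},\\[2pt] 2\big(\sqrt{\log(nL)}-\sqrt{\log n}\big)^2,&n\le L^{1/3}.\end{cases}$$
For every $\zeta\in(0,1)$,
$$\operatorname{pow}\big((1+\zeta)(n-1)b\big)\to1,\qquad \operatorname{pow}\big((1-\zeta)(n-1)b\big)\to\alpha.$$

(c) For all $n,m,T$, with constants depending only on $\alpha$ and $\beta$,
$$\rho^*\asymp n\log\big(1+\sqrt{L/n}\big).$$

Without trimming, therefore, $\rho^*\sim2(n-1)\log\log T$ for fixed $n$, and $\rho^*\sim(z_\alpha+z_\beta)\sqrt{2n\log T}$ for $n\gg\log T\to\infty$. In large systems, checking that a break is common costs $\log T$ where detecting it costs $\log\log T$.

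**Proposition 3.** In the mean-shift model, let $L$ stay bounded and $n\to\infty$. Any nonrandom critical value that gives the LR test level $\alpha$ is eventually at least $n/2$. With any critical value of at least $n/2$, the power of the LR test tends to zero along some alternatives with $D\ge n/4$.

The second statement also covers the simulated critical values of Oka and Perron. In this model their limit law is a sum of $n$ independent copies of $\sup_s\{2\mathbb W(s)-|s|\}$ minus one further copy, where $\mathbb W$ is two-sided Brownian motion. Each copy has mean 3, so the critical value is $3n+O(\sqrt n)$.

**Scope.** We test commonness across equations. Oka and Perron also allow within-equation hypotheses, variance breaks, lagged dependent variables and unknown serial correlation, which are not treated here. The constants in Theorem 1 are not optimized.

**Method.** The LR statistic has a bias of order one per equation, and this bias depends on the unknown break size. We use instead the product of a Chow (1960) contrast and a Hausman (1978) contrast. The product is exactly unbiased for the local distance to the null when a certain window contains the true break, and its mean is nonnegative otherwise.

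The windows come from likelihood confidence sets for break dates, as in Siegmund (1988) and Eo and Morley (2015). Splitting a Gaussian sample by adding noise is a standard device (Nemirovski, 2000). The hyperbolic cosine statistic, the truncated second moment method and the two-branch form of $b$ come from sparse signal detection (Ingster, 1997; Ingster and Suslina, 2003; Donoho and Jin, 2004).

## 2. Proof of Theorem 1

### 2.1 Two standard tools

Let $\|\cdot\|_\psi$ be the Orlicz norm for $e^x-1$. It dominates the $L^4$ norm up to a constant.

For a symmetric block-diagonal matrix $A=\operatorname{diag}(A_1,\dots,A_n)$,
$$\operatorname{tr}(A\Omega A\Omega)\le\omega\sum_i\operatorname{tr}(A_i\Omega_{ii}A_i)\le\omega\|A\|_F^2.$$
In both settings $u$ is a linear image of independent sub-Gaussian variables. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) therefore gives
$$\|u'Au-Eu'Au+v'u\|_\psi^2\le C\omega(\|A\|_F^2+\|v\|^2).\tag{1}$$
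For a single equation, (1) holds with $\omega=1$.

Next, let $(\xi_K)$ be a finite family of random variables, and let $\varphi$ map its index set into $[-1,1]^d$. Suppose that $\|\xi_K\|_\psi\le\sigma$ and $\|\xi_K-\xi_{K'}\|_\psi^2\le\sigma^2\|\varphi(K)-\varphi(K')\|_1$. The covering numbers are polynomial, so chaining (van der Vaart and Wellner, 1996, Corollary 2.2.5) gives
$$\big\|\max_K|\xi_K|\big\|_\psi\le C_d\,\sigma.\tag{2}$$

### 2.2 A local estimator of the distance

Fix an equation satisfying (D), drop the index $i$, and normalize $G(0,T)=I$. Let $\hat\gamma(a,b)$ be the least squares coefficient on $(a,b]$. As a linear map of the data it has norm at most $\lambda^{-1/2}$ when $b-a\ge h$.

Fix an admissible $K$ and cut each of its regimes into *cells* with lengths in $[h,2h)$. A *forward frame* consists of three consecutive cells $(a,k]$, $(k,k']$, $(k',c]$ with $k'\notin K$. We call $k$ its *anchor*. For a *window end* $w\in[k,k']$ define
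$$Q_w(y)=\big(\hat\gamma(a,k)-\hat\gamma(k,c)\big)'\,G(k,c)\,\big(\hat\gamma(k,c)-\hat\gamma(w,c)\big).$$
*Backward frames* are defined by reversing time, and everything below applies to them symmetrically.

There are at most $C$ frames. Each is shorter than $m$, so it contains at most one date of any admissible vector. Let $f(l)$ be the residual sum of squares of $\theta$ on $(a,c]$ when one break at $l$ is fitted. Then $f(k)\le d(K)$. Also $f(w)\le d(K')$ for every admissible $K'$ that contains $w$.

**Lemma 1.**

(i) $0\le Q_w(\theta)\le f(k)$.

(ii) If $\theta$ has coefficient jump $\delta$ at $\tau\in[k,w]$, then $Q_w(\theta)\ge\frac\lambda2\delta'G(k,\tau)\delta$.

(iii) The symmetric matrix $A$ of $Q_w$ satisfies $\operatorname{tr}A=0$, $\|A\|_F\le C$ and $\|A\theta\|^2\le C(f(k)+f(w))$.

*Proof.* Write $G=G(k,c)$. If $\theta$ has no break strictly between $k$ and $c$, the last factor of $Q_w(\theta)$ vanishes, and (i) and (ii) are trivial.

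Otherwise let the break be at $\tau$, with jump $\delta$. Put $G_1=G(k,\tau)$ and $G_2=G(\tau,c)$. The first factor of $Q_w(\theta)$ is $-G^{-1}G_2\delta$, and the last is $(G^{-1}-G(w\wedge\tau,c)^{-1})G_2\delta$. Hence
$$Q_w(\theta)=\delta'G_2\big(G(w\wedge\tau,c)^{-1}-G^{-1}\big)G_2\delta,\qquad f(k)=\delta'(G_2-G_2G^{-1}G_2)\delta.$$
Since $G_2\preceq G(w\wedge\tau,c)\preceq G$, part (i) follows.

If $\tau\le w$, the two expressions are equal, and $G_2\succeq\lambda I\succeq\lambda G_1$. Thus
$$Q_w(\theta)=\min_g\{g'G_1g+(\delta-g)'G_2(\delta-g)\}\ge\tfrac\lambda2\delta'G_1\delta,$$
which is (ii).

For (iii), write $Q_w(y)=(A_1y)'G(A_2y)$. The maps $A_1,A_2$ have bounded norm and rank at most $p$, so $\|A\|_F\le C$. Let $H=G(w,c)$ and $N=G-H=G(k,w)$. Direct multiplication gives $A_2A_1'=0$ and $A_2A_2'=H^{-1}-G^{-1}$. The first identity gives $\operatorname{tr}A=0$.

The map $A_2$ depends only on $(k,c]$ and annihilates constant-coefficient regressions there. So $\|A_1'GA_2\theta\|^2\le Cf(k)$. Next,
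$$GA_2A_2'G=N+NH^{-1}N\preceq(1+\lambda^{-1})N.$$
It remains to bound $(A_1\theta)'N(A_1\theta)$.

Let $g_1,g_2,g_3$ be the least squares coefficients of $\theta$ on $(a,k]$, $(k,c]$ and $(a,w]$, and put $s=\sqrt{f(k)}+\sqrt{f(w)}$. Comparing fitted values on $(k,w]$ gives $\|N^{1/2}(g_2-g_3)\|\le s$. Comparing them on $(a,k]$ gives $\|g_1-g_3\|\le s/\sqrt\lambda$. Since $A_1\theta=g_1-g_2$ and $N\preceq I$, the bound follows. ∎

Let $\theta$ have dates $\tau_j$ and jumps $\delta_j$. Let $l_j(K)$ be a point of $K\cup\{0,T\}$ nearest to $\tau_j$. Define
$$z_j(l)=\big(x_t'\delta_j(1_{t>\tau_j}-1_{t>l})\big)_{t\le T},\qquad z_K=\sum_jz_j(l_j(K)),\qquad e(K)=\sum_j\|z_j(l_j(K))\|^2.$$
Choose one window end for each frame. Say that the windows *cover* $\theta$ if every $\tau_j$ in the closed middle cell of a frame lies between that frame's anchor and its window end.

**Lemma 2.** We have $d(K)\asymp e(K)$. For any windows, $0\le\sum_{\rm frames}Q_w(\theta)\le Cd(K)$. If the windows cover $\theta$, the sum is at least $c\,d(K)$.

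*Proof.* Since $\theta-z_K\in\mathcal V(K)$, we have $d(K)\le Me(K)$. The bounds for arbitrary windows follow from Lemma 1(i).

Suppose the windows cover $\theta$, and let $\tau_j$ lie in the closed cell $[k,k']$. This cell is neither first nor last, and at most one of its endpoints is in $K$.

If $k\in K$, then $l_j(K)=k$, and the forward frame with this middle cell contributes at least $\frac\lambda2\|z_j(k)\|^2$. The case $k'\in K$ is symmetric.

If neither endpoint is in $K$, both frames with this middle cell exist. Together they contribute at least
$$\tfrac\lambda2\delta_j'G(k,k')\delta_j\ge\tfrac{\lambda^2}2\|z_j(l_j(K))\|^2.$$

So the sum is at least $c\,e(K)$. Windows spanning their whole middle cells always cover $\theta$, which gives $e(K)\le Cd(K)$. ∎

### 2.3 Least squares dates without identification

**Lemma 3.** Suppose $\theta_i\in\mathcal V_i(K^\circ)$ for all $i$. Let $P_K=\operatorname{diag}(P_{i,K})$ and
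$$\operatorname{crit}(K)=\|(I-P_K)y\|^2+Eu'P_Ku,\qquad Z=\max_K\big\{\tfrac12D(K)-\operatorname{crit}(K)+\operatorname{crit}(K^\circ)\big\}.$$
Then $Z\ge0$ and $EZ\le C\sqrt{n\omega}$. In particular, $EZ\le C$ for a single equation.

*Proof.* Taking $K=K^\circ$ shows that $Z\ge0$. With $r_K=(I-P_K)\theta$ and $\xi_K=u'P_Ku-Eu'P_Ku$,
$$\operatorname{crit}(K)-\operatorname{crit}(K^\circ)=D(K)+2r_K'u-\xi_K+\xi_{K^\circ}.$$

*The quadratic term.* The block design matrix $X_{i,K}$ spanning $\mathcal V_i(K)$ has singular values at least $\sqrt\lambda$. Put $g_i(k)=\operatorname{tr}G_i(0,k)/p\in[0,1]$. The projections have equal rank, so
$$\begin{aligned}\|P_{i,K}-P_{i,K'}\|_F^2&=2\|(I-P_{i,K'})P_{i,K}\|_F^2\\&\le\tfrac2\lambda\|X_{i,K}-X_{i,K'}\|_F^2\le C\sum_j|g_i(k_j)-g_i(k_j')|.\end{aligned}\tag{3}$$
The $g_i$ are increasing. Applying (1) and (2) with $\varphi(K)=(n^{-1}\sum_ig_i(k_j))_{j\le M}$ gives $E\max_K|\xi_K|\le C\sqrt{n\omega}$.

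*The linear term.* Fix $x>0$ and let $\mathcal K_x=\{K:D(K)\le x\}$. Stack the vectors $z_j(l)$ over equations, and put $\chi_j(l)=\operatorname{sign}(l-\tau_j)\|z_j(l)\|^2$. Then
$$\|z_j(l)-z_j(l')\|^2=|\chi_j(l)-\chi_j(l')|.$$
By Lemma 2, $|\chi_j(l_j(K))|\le Cx$ on $\mathcal K_x$.

Let $e_i^*=\max_{K\in\mathcal K_x}e_i(K)$. In every equation, the norm of $z_j(l)$ increases as $l$ moves away from $\tau_j$. Its maximum over $\mathcal K_x$ is thus attained at the smallest or the largest value of $l_j(K)$. These two values do not depend on $i$, so $\sum_ie_i^*\le Cx$.

Put $g^*=\sum_ie_i^*g_i$. From (3) and the identity
$$r_K-r_{K'}=(I-P_K)(z_K-z_{K'})+(P_{K'}-P_K)z_{K'}$$
we get, on $\mathcal K_x$,
$$\|r_K-r_{K'}\|^2\le C\sum_j\Big(|\chi_j(l_j(K))-\chi_j(l_j(K'))|+|g^*(k_j)-g^*(k_j')|\Big).$$
All $2M$ coordinates on the right are bounded by $Cx$. By (1) and (2), the variable $Y_x=\max_{\mathcal K_x}|r_K'u|$ satisfies $EY_x^4\le C\omega^2x^2$.

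Finally, using $(a-b)_+\le a^4/b^3$,
$$E\max_K\big(2|r_K'u|-\tfrac12D(K)\big)\le2EY_\omega+\sum_{j\ge1}E(2Y_{2^j\omega}-2^{j-2}\omega)_+\le C\omega.$$
As $\omega\le\sqrt{n\omega}$, the lemma follows. ∎

### 2.4 The statistic, and the test under (G)

Suppose we have three independent samples with the same coefficients and dates, each satisfying (D) and (1). Superscripts indicate the sample. Suppose also that
$$d_i^{(3)}(K)\le C\big(1+d_i^{(2)}(K)\big)\quad\text{for all }i\text{ and }K.\tag{4}$$

From sample 2, form the single-equation confidence sets
$$\mathcal C_i=\{K':\operatorname{crit}_i(K')\le\min\operatorname{crit}_i+q\}.$$
Given $K$, choose the windows as follows. For each frame and each equation $i$, take as $w$ the point of the closed middle cell that is farthest from the anchor and is a date of some member of $\mathcal C_i$. If there is none, take the anchor. Define
$$S(K)=\sum_i\sum_{\rm frames}\big(Q_{i,w}(y_i^{(3)})-E[Q_{i,w}(u_i^{(3)})\mid w]\big).$$

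**Lemma 4.** For every $\varepsilon>0$ there is a constant $q$ such that, for each admissible $K$, writing $D_3=D^{(3)}(K)$,
$$E|S(K)|\le C_\varepsilon(D_3+\sqrt{n\omega}),\qquad P(S(K)\le cD_3)\le\varepsilon+C_\varepsilon\frac{\omega(n+D_3)}{D_3^2}.$$

*Proof.* Let $Z_i$ be the variable of Lemma 3 for equation $i$ in sample 2, so $EZ_i\le C$. If $Z_i\le q$, then $K_i\in\mathcal C_i$, and the windows cover $\theta_i$. By Lemma 2, the conditional mean $\mu$ of $S(K)$ given sample 2 satisfies
$$c_1\sum_id_i^{(3)}(K)1_{Z_i\le q}\le\mu\le CD_3.$$
Since $E\sum_id_i^{(3)}(K)1_{Z_i>q}\le CD_3/q$, a large $q$ gives $P(\mu<c_1D_3/2)\le\varepsilon$.

Every $K'\in\mathcal C_i$ has $d_i^{(2)}(K')\le2(Z_i+q)$. By (4), in every frame
$$f(k)+f(w)\le C\big(d_i^{(3)}(K)+1+q+Z_i\big).$$
Lemma 1(iii) and (1) now give $E(S(K)-\mu)^2\le C_\varepsilon\omega(n+D_3)$. Both claims follow, the second by Chebyshev's inequality. ∎

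Under (G), draw independent $g_1,g_2,g_3\sim N(0,3\Omega)$, with average $\bar g$. The vectors $y^{(r)}=y+g_r-\bar g$ are independent $N(\theta,3\Omega)$, and (4) is trivial. Let $\hat K$ minimize the pooled criterion in sample 1. The test is:
$$\text{reject if }S(\hat K)>C_0\sqrt{n\omega}.$$

Under $H_0$ we have $D(\hat K)\le2Z$. Lemmas 3 and 4 give $E|S(\hat K)|\le C\sqrt{n\omega}$, so a large $C_0$ gives level $\alpha$.

Under the alternative, $D(\hat K)\ge D$. Lemma 4 with $\varepsilon=\beta/2$ gives power at least $1-\beta$ once $D\ge C\sqrt{n\omega}$.

### 2.5 The test under (S)

Here we split the sample in time. The difficulty is that a subsample cannot resolve dates exactly.

Let $\ell_1=20M\ell$. For each shift $s$ modulo $\ell_1$, assign observations periodically, starting at $s$: first $\ell$ to sample 1, then $\ell$ to sample 2, then $\ell_1-2\ell$ to sample 3. In each sample, replace the unassigned rows of $(y,x,u)$ by zero.

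The three samples are independent. For $T$ large, they and the full sample satisfy (D) with $h=\lfloor m/6\rfloor$. No knowledge of $\Gamma$ is needed to compute the statistics: $Eu'P_Ku$ does not depend on $K$, and $EQ_{i,w}(u_i)=0$ because $\operatorname{tr}A=0$.

For a jump $\delta$ at $\tau$, in any sample or in the full data,
$$\|z(l)\|^2\le|\tau-l|\,\|\delta\|^2.\tag{5}$$
The reverse inequality holds up to a constant when $|\tau-l|\ge2\ell_1$. In sample 3 it already holds when $|\tau-l|\ge4\ell$. Together with Lemma 2 and $\|\delta\|\le B$, this proves (4).

Compute $\hat K$ from sample 1. Consider each set $\mathcal E$, possibly empty, of at most $M$ dates lying within $2\ell_1$ of dates of $\hat K$. Let $K^{\mathcal E}$ minimize the sample 1 criterion over admissible vectors containing $\mathcal E$, if there are any. There are at most $C$ such candidates. The test is:
$$\text{reject if, for some shift, }\ \min_{\mathcal E}S(K^{\mathcal E})>C_0\sqrt{n\omega}.$$

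*Level.* Fix a shift, and let $\mathcal E$ be the set of dates of the true common vector $K^\circ$ within $2\ell_1$ of $\hat K$. Since $K^\circ$ contains $\mathcal E$, both $D^{(1)}(\hat K)$ and $D^{(1)}(K^{\mathcal E})$ are at most $2Z$.

Breaks at dates in $\mathcal E$ contribute nothing to $e_i(K^{\mathcal E})$. The other breaks are far from $\hat K$, so their squared jumps sum to at most $CZ$. By (5), its reverse and Lemma 2, $D^{(3)}(K^{\mathcal E})\le CZ$. Lemma 4 and a union bound over shifts give level $\alpha$ for large $C_0$.

*Power.* Let $D_s^*$ be the minimum of $D^{(3)}(K)$ under shift $s$, attained at $K^s$. We claim that $D\le C\max_sD_s^*$.

Choose $s$ so that all observations within $8\ell$ of the dates of $K^0$ belong to sample 3. This is possible because each date excludes at most $18\ell$ shifts. We bound the full-sample sum $\sum_ie_i(K^s)$ by dividing the true breaks into three groups.

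- A break at distance at least $4\ell$ from $K^s$ contributes at most $C$ times its sample 3 contribution.
- A break within $4\ell$ of both $K^s$ and $K^0$ contributes exactly its sample 3 contribution.
- The remaining breaks are at least $4\ell$ from $K^0$, so their squared jumps sum to at most $CD_0^*$. By (5) they contribute at most $4\ell\, CD_0^*$.

Thus $D\le D(K^s)\le C(D_s^*+D_0^*)$, as claimed.

For some nonrandom shift, every candidate therefore has $D^{(3)}(K^{\mathcal E})\ge cD$. Lemma 4 with small $\varepsilon$ and a union bound over candidates complete the proof of part (a).

### 2.6 The lower bound

Give $\lfloor n/2\rfloor$ equations the dates $(m,2m,\dots,Mm)$, and the others the dates $(2m,\dots,(M+1)m)$. Let $v_i$ be the mean vector with initial coefficient zero and every jump equal to a fixed unit vector, in normalized coordinates. Then $\|v_i\|\le M$. Take $\theta_i=\pm av_i$ with independent fair signs.

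Every admissible $K$ misses one of the $M+1$ points $jm$ by at least $m/2\ge h$. That point is a date of at least $\lfloor n/2\rfloor$ equations. By Lemma 2, $D\ge cna^2$.

The mixture likelihood ratio against $\theta=0$ has second moment
$$\prod_i\cosh(a^2\|v_i\|^2)\le\exp(na^4M^4/2).$$
For $a^2=c'/\sqrt n$ with $c'$ small, the total variation distance is below $1-\alpha-\beta$. This proves (b). ∎

The factor $\sqrt\omega$ in (a) is also unavoidable in general. To see this, apply (b) to $n/\omega\ge2$ equations and repeat each of them $\omega$ times.

## 3. Geometry of the mean-shift model

We use the classical Ornstein–Uhlenbeck time scale for CUSUM statistics. Let $v_k$ be the centered and normalized step $1_{t>k}$, and let $s_k=\frac12\log\frac{k}{T-k}$. Then
$$v_k'v_l=e^{-|s_k-s_l|}.$$
The admissible $s_k$ run from $-L/2$ to $L/2$ with gaps at most $\log2$. At distance $d$ from both ends, the gaps are $O(e^{-2d})$.

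Up to an additive constant, $\theta_i=a_iv_{k_i}$. From now on write $\tau_i=s_{k_i}$ and $X_i(k)=v_k'y_i$. For $J\subset\mathbb R$, define the *energy* and the local distance by
$$W(J)=\sum_{\tau_i\in J}a_i^2,\qquad D_J=\min_k\sum_{\tau_i\in J}a_i^2\big(1-e^{-2|s_k-\tau_i|}\big).$$
Then $D=D_{\mathbb R}\le D_J+W(J^c)$.

**Lemma 5.** Let $\varepsilon>0$ and let $J$ be an interval of length at most $R$. There is a test $\phi_J$ of level $\varepsilon$ under $H_0$ whose power is at least $1-\varepsilon$ whenever $D_J\ge C(R,\varepsilon)\sqrt n$.

*Proof.* Let $s^{(1)}<\dots<s^{(N)}$ be the admissible points of $J$. Project the data onto the span of the corresponding $v_k$. A break inside $J$ is unchanged. A break outside becomes a break at the nearest of these points, with a smaller amplitude. So the null is preserved, and the projected means are at distance at least $D_J$ from it.

We embed the projected experiment in a regression covered by Theorem 1. Define $\pi_j$ by $\pi_j/(1-\pi_j)=e^{2(s^{(j)}-s^{(1)})}$. Take a positive scalar regressor whose squares are, in order:

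- $12N$ copies of $\pi_1/(12N)$;
- the $N-1$ differences $\pi_{j+1}-\pi_j$;
- $12N$ copies of $(1-\pi_N)/(12N)$.

With $M=1$, $m=12N$ and $h=2N$, condition (D) holds with $\lambda=1/(12(1+e^{2R}))$.

This regression has $N$ admissible dates. Its unit break directions, taken orthogonal to the regressor, have inner products $e^{-|s^{(j)}-s^{(l)}|}$. Map the projected data isometrically onto their span, add independent standard noise on the orthogonal complement, and apply Theorem 1(a). ∎

We also need local CUSUM statistics. Put $s_0=-\infty$ and $s_T=\infty$. Let $k(s)=\max\{k:s_k\le s\}$ for $s<s_{T-1}$, and $k(s)=T$ otherwise. For $I=(s',s'']$, let $v_l^I$ be the normalized projection of $v_l$ onto the zero-sum vectors supported on $(k(s'),k(s'')]$. Set $X_i^I(l)=y_i'v_l^I$.

Statistics for disjoint intervals are independent, and $X_i^I(l)$ has mean zero unless $\tau_i\in I$.

If $s_l$ is at distances $d_1,d_2$ from $s_{k(s')}$ and $s_{k(s'')}$, direct computation shows that the projection has squared norm
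$$\frac{(1-e^{-2d_1})(1-e^{-2d_2})}{1-e^{-2(d_1+d_2)}}.$$
Hence, if $s_l\in I$ is at distance at least $d\ge1$ from both ends of $I$,
$$\|v_l^I-v_l\|\le4e^{-d}.\tag{6}$$

## 4. The tests for Theorem 2(a) and (b)

We argue along subsequences. In (a), put $b=\rho/n$ and $\vartheta=\sqrt{n\Psi(b)/L}$. By monotonicity in $\rho$, we may assume that $\vartheta$ has a limit in $(0,\infty)$. Since $\Psi(b)\sim b^2/2$ as $b\to0$, it follows that $b\asymp\sqrt{L/n}$ is bounded and $\rho\asymp\sqrt{nL}$.

In (b), put $\rho=(1+\zeta)(n-1)b$, and assume that $n$ is fixed or tends to infinity.

Fix a small $\varepsilon>0$ and then a large integer $R$. Constants may depend on both. Let
$$t_1=4\sqrt{n\log L}+4\log L.$$
The test has two stages and rejects if either stage does.

### 4.1 First stage: concentrated alternatives

Consider the *cores* $(jR,(j+1)R]$ that contain admissible points, and let $I_j=((j-1)R,(j+2)R]$. Divide each core into $R^2$ equal pieces. Form a net $\mathcal N_j$ by taking one admissible date from each piece that has one.

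Call $j$ *open* if, for some $l\in\mathcal N_j$,
$$\max_iX_i^{I_j}(l)^2\ge(2+\varepsilon)\log(nL)\qquad\text{or}\qquad\sum_i\big(X_i^{I_j}(l)^2-1\big)\ge t_1.$$
Let $J_j=((j-2)R,(j+3)R]$. The first stage rejects if two open indices differ by at least 3, or if $\phi_{J_j}$ rejects for some open $j$.

*Level.* Under $H_0$ the common date lies in $I_j$ for at most three consecutive $j$. By the normal tail bound and $P(\chi_n^2-n\ge2\sqrt{nx}+2x)\le e^{-x}$, some other index is open with probability at most $C(nL)^{-\varepsilon/2}+C/L$. The level is thus at most $3\varepsilon+o(1)$.

*Power.* Call a core *heavy* if it contains a $\tau_i$ with $a_i^2\ge(2+2\varepsilon)\log(nL)$, or if its energy is at least $4R^2t_1$.

By (6), the statistic at the net point in the same piece as $\tau_i$ has absolute mean at least $(1-2/R)|a_i|$. For the first kind of heavy core, this exceeds the threshold by a diverging amount. For the second kind, some pooled statistic has noncentrality at least $2t_1\gg\sqrt n$. So any given heavy core is open with probability $1-o(1)$.

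The first stage therefore has power at least $1-\varepsilon-o(1)$, except in the following *diffuse case*. There is a set $J$ that contains all heavy cores and has $D_J\le C\sqrt n$. Here $J$ is empty if no core is heavy, and otherwise $J=J_j$ for a heavy $j$.

In the diffuse case:

- $W(J^c)\ge\rho-C\sqrt n$;
- each break outside $J$ has $a_i^2\le(2+2\varepsilon)\log(nL)$;
- each interval of length $R'\ge R$ has energy at most $CR't_1$ outside $J$.

*Fixed $n$.* If $J$ is nonempty, at most $n-1$ breaks lie outside it. If $J$ is empty, use $D\le\sum_{i\ge2}a_i^2$. Either way,
$$D\le(n-1)(2+2\varepsilon)\log(nL)+C.$$
Since $b\sim2\log L$, this contradicts $D\ge\rho$ when $\varepsilon<\zeta$ and $L$ is large. So the diffuse case does not occur, which proves the upper bound in (b) for fixed $n$. From now on $n\to\infty$.

### 4.2 Second stage: diffuse alternatives

Let $R'=\log L$ in (a), and $R'=R$ in (b). In both cases $R't_1=o(\rho)$.

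Draw $U$ uniformly on $[0,R')$. Use those *blocks* $B_j=(U+jR',U+(j+1)R']$ that lie inside $[-L/2+R',L/2-R']$. Below we define statistics $V_{ij}$, each a convex even function of $X_i^{B_j}(\cdot)$. With $E_0$ denoting expectation under pure noise, put
$$F_j=\sum_i(V_{ij}-E_0V_{ij}),\qquad F=\sum_jF_j-\max_jF_j.$$
We reject for large $F$. Dropping the largest block removes the unknown common break. Indeed, if a superscript 0 denotes a statistic computed from the noise alone, then under $H_0$,
$$F\le\sum_jF_j^0+\max_j|F_j^0|.\tag{7}$$

Given $U$, the $V_{ij}$ are independent, and $F=\min_j\sum_{j'\ne j}F_{j'}$ increases in each of them. By Anderson's (1955) inequality for symmetric convex sets, each $V_{ij}$ is stochastically increasing in $|a_i|$. In bounding the power from below we may therefore shrink the $|a_i|$ at will.

In the diffuse case, set $a_i=0$ if $\tau_i$ lies in $J$ or within $2R'$ of $\pm L/2$. Energy at least $\rho-o(\rho)$ remains. Also set $a_i=0$ if $\tau_i$ is within $2\sqrt{R'}$ of a block boundary. This removes an expected fraction $4/\sqrt{R'}$ of the energy.

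For large $R$, Markov's inequality shows that the following holds with probability at least $1-\varepsilon$ over $U$, after further shrinking:
$$\sum_ia_i^2=(1-2\varepsilon)\rho,\qquad\max_ia_i^2\le3\log(nL),\qquad\max_jW(B_j)\le CR't_1.\tag{8}$$
We condition on such a $U$.

### 4.3 Case (a)

Let $H(z)=(e^{-b/2}\cosh(\sqrt b\,z)-1)/b$. For standard normal $Z,Z'$ with correlation $r$,
$$EH(Z+\mu)=\frac{\cosh(\sqrt b\,\mu)-1}{b},\qquad EH(Z)H(Z')=\frac{\cosh(br)-1}{b^2}.$$
Since $b$ is bounded, also
$$\|H(Z+\mu)\|_4\le C(1+\mu^2)e^{\sqrt b|\mu|}.\tag{9}$$

Define $V_{ij}=\int H(X_i^{B_j}(k(s)))\,ds$, integrating over the points of $B_j$ at distance at least $\sqrt{R'}$ from its ends. By (6) and the bound on the gaps, the correlation between the local CUSUMs at $s$ and $s'$ is $e^{-|s-s'|}+O(e^{-\sqrt{R'}})$. Hence $\operatorname{Var}V_{ij}^0\sim R'\Psi(b)/b^2$, and
$$\operatorname{Var}\sum_jF_j^0\sim\sigma^2:=nL\Psi(b)/b^2\asymp nL.$$

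As $\|V_{ij}^0\|_4\le CR'$, Lyapunov's theorem gives $\sum_jF_j^0/\sigma\Rightarrow N(0,1)$. Also $\sum_jE(F_j^0)^4\le Cn^2LR'^3=o(\sigma^4)$, so $\max_j|F_j^0|=o_P(\sigma)$.

Reject if $F>z_{\alpha-4\varepsilon}\,\sigma$. By (7), the two stages together eventually have level $\alpha$.

For the power, let $\Delta_i=V_{ij}-V_{ij}^0$, where $B_j$ contains $\tau_i$, and let $\Delta_i=0$ if $a_i=0$. From $b\asymp\sqrt{L/n}$ and $L=O(n)$ we get $b\log(nL)\le C\log L$. Thus $e^{\sqrt b|a_i|}\le L^{o(1)}$. By (8) and (9),
$$\sum_i\operatorname{Var}\Delta_i\le L^{o(1)}\sum_i(1+a_i^4)\le nL^{o(1)}=o(\sigma^2).$$
Moreover $E\Delta_i\le L^{o(1)}a_i^2$. So the means within any one block sum to at most $L^{o(1)}t_1=o(\sigma)$. The largest block deviation is at most the Euclidean norm of all block deviations, which is $o_P(\sigma)$. Therefore
$$F\ge\sum_jF_j^0+\sum_iE\Delta_i-o_P(\sigma).$$

For $|s-\tau_i|\le\sqrt{R'}/2$, the absolute mean of $X_i^{B_j}(k(s))$ is at least $c_L|a_i|e^{-|s-\tau_i|}$, where $c_L\to1$ does not depend on $i$ or $s$. Thus $E\Delta_i\ge g(a_i^2)$, with
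$$g(x)=\frac1b\int_{|s|\le\sqrt{R'}/2}\Big(\cosh\big(c_L\sqrt{bx}\,e^{-|s|}\big)-1\Big)ds.$$
This function is convex. By Jensen's inequality and (8),
$$\frac1\sigma\sum_iE\Delta_i\ge\frac n\sigma\, g\big((1-2\varepsilon)b\big)=\vartheta\,\frac{\Psi(\sqrt{1-2\varepsilon}\,b)}{\Psi(b)}+o(1).$$
The ratio tends to 1 as $\varepsilon\to0$, uniformly over bounded $b$. Hence $\operatorname{pow}(\rho)\ge\Phi(\vartheta-z_\alpha)-o(1)$.

### 4.4 Case (b) with $n\to\infty$

Put $t_0=\sqrt{2\log(nL)}$. When $n\le L^{1/3}$,
$$\sqrt b=t_0-\sqrt{2\log n}\ge t_0/2\ge\sqrt{2\log n}.\tag{10}$$
Let $t=t_0$ in that case, and $t=2\sqrt b$ otherwise.

In each block take a net as in §4.1, over the points at distance at least $\sqrt R$ from the ends. Set
$$V_{ij}=\Big(\max_{l\in\text{net}}X_i^{B_j}(l)^2-t^2\Big)_+.$$
Under pure noise, the first two moments of $V_{ij}$ are at most $Ce^{-t^2/2}$. Put $\sigma=\sqrt{nL}\,e^{-t^2/4}$. The right side of (7) has $L^2$ norm at most $C\sigma$. So rejecting when $F>C_0\sigma$ has level $\varepsilon$ for large $C_0$.

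For the power, keep only the equations with $a_i^2\ge(1+\zeta/4)b$, and set the other $a_i$ to zero. For small $\varepsilon$, (8) shows that the kept equations have energy at least $\zeta nb/4$. Put $\mu_i=(1-2/R)|a_i|$. For large $R$ there is a constant $c\in(0,1/10)$ with $\mu_i\ge(1+3c)\sqrt b$ for every kept $i$.

Let $x=(t+1-(1+3c)\sqrt b)_+$ and $\pi=1-\Phi(x)$. Let $\xi_i$ indicate that the noise at the net point next to $\tau_i$, multiplied by the sign of $a_i$, exceeds $x$. The $\xi_i$ are independent Bernoulli$(\pi)$ variables.

When $\xi_i=1$, the CUSUM at that point is at least $\max(\mu_i,t+1)$ in absolute value. So in the block containing $\tau_i$,
$$V_{ij}\ge\mu_i^2\xi_i/(t+1).$$

We claim that
$$\pi nb\gg\log L\qquad\text{and}\qquad\pi nb/(t+1)\gg\sigma.\tag{11}$$

- If $n>L^{1/3}$, then $x=(1-3c)\sqrt b+1$, so eventually $\pi\ge e^{-(1-c)b/2}$. This gives $\pi n\ge L^{c/3}$. Since $\sigma=ne^{-b/2}$ and $b\to\infty$, (11) holds.
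- If $n\le L^{1/3}$, then $\sigma=1$. By (10), $b\asymp\log L$ and eventually $x\le(1-c)\sqrt{2\log n}$. So $\pi n\to\infty$, and (11) holds.

Let $W'=\sum\mu_i^2\asymp nb$. The sum $\sum\mu_i^2\xi_i$ has mean $\pi W'$. Its variance is at most $C\pi W'\log L$, which is $o((\pi W')^2)$ by (11). By (8), each block contributes $o(\pi W')$ to the mean. As in §4.3, the sum is still $(1-o_P(1))\pi W'$ after its largest block is dropped.

The pairs $(i,j)$ without signal contribute $O_P(\sigma)$ to $F$, uniformly over the dropped block. Centering the pairs with signal costs at most $Cne^{-t^2/2}\le C\sigma$. Thus
$$F\ge(1-o_P(1))\frac{\pi W'}{t+1}-O_P(\sigma).$$
By (11) the test rejects with probability tending to one. Since $\varepsilon$ is arbitrary, $\operatorname{pow}(\rho)\to1$.

## 5. The lower bounds for Theorem 2(a) and (b)

Draw the dates independently as $k_i=k(S_i)$, with $S_i$ uniform on $[-L/2,L/2)$, and take $|a_i|=a$ for all $i$. For two independent draws, $Ee^{-|\tau-\tau'|}\le C/L$.

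For any $k$, the sum $\sum_i(v_k'v_{k_i})^2$ is at most the top eigenvalue of the Gram matrix of the $v_{k_i}$. That eigenvalue is at most
$$1+\Big(\sum_{i\ne j}e^{-2|\tau_i-\tau_j|}\Big)^{1/2}=1+O_P(n/\sqrt L).$$
Hence, for every sequence $n\ge2$,
$$D\ge(1-o_P(1))(n-1)a^2.\tag{12}$$
It therefore suffices to bound the power of tests of $\theta=0$ against this mixture.

**Case (a).** Take $a^2=b'=(1+\varepsilon)b$ and independent fair signs. By (12), $D\ge\rho$ with probability tending to one. The likelihood ratio is $\prod_i\Lambda_i$, where
$$\Lambda_i=E_{k_i}\big[e^{-b'/2}\cosh(aX_i(k_i))\big].$$
Under $\theta=0$ the $\Lambda_i$ are i.i.d. with mean 1. The grid gaps vanish away from the ends, so
$$\operatorname{Var}\Lambda_i=E\cosh(b'e^{-|\tau-\tau'|})-1\sim\Psi(b')/L.$$

For $r\ge1$, the Hermite component of $\Lambda_i$ of degree $2r$ has squared norm
$$\frac{b'^{\,2r}}{(2r)!}\,Ee^{-2r|\tau-\tau'|}\le\frac{Cb'^{\,2r}}{L\,(2r)!}.$$
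Gaussian hypercontractivity bounds its $L^4$ norm by $3^r$ times its $L^2$ norm. The odd components vanish. Summing over $r$ gives $\|\Lambda_i-1\|_4\le Cb/\sqrt L=O(n^{-1/2})$.

Pass to a subsequence along which $n\Psi(b')/L\to\vartheta'^2$. Lyapunov's theorem and a Taylor expansion of the logarithm give
$$\sum_i\log\Lambda_i\Rightarrow N(-\vartheta'^2/2,\ \vartheta'^2).$$
By the Neyman–Pearson lemma and Le Cam's third lemma, the power is at most $\Phi(\vartheta'-z_\alpha)+o(1)$. Letting $\varepsilon\to0$ completes the proof of (a). The formula for $n/L\to\infty$ follows from $\Psi(b)\sim b^2/2$.

**Case (b).** Take positive signs and $a=\sqrt b-2x$, where $x=c\sqrt b\to\infty$. For small $c>0$, (12) gives $D\ge(1-\zeta)(n-1)b$ with probability tending to one.

Let $t=\infty$ if $n>L^{1/3}$, and $t=t_0-x$ otherwise. Put
$$f(z)=e^{az-a^2/2}1_{z\le t},\qquad\tilde\Lambda_i=E_{k_i}f(X_i(k_i)).$$
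When $t$ is finite, $t-a=\sqrt{2\log n}+x$. So in both cases $n(1-E\tilde\Lambda_i)\le e^{-x^2/2}\to0$.

For standard normals with correlation $r\ge0$, the Hermite expansion gives $\operatorname{Cov}(f(Z),f(Z'))\le r\,Ef(Z)^2$. Hence $\operatorname{Var}\tilde\Lambda_i\le CEf(Z)^2/L$. There are three cases.

- If $n>L^{1/3}$, then $Ef^2=e^{a^2}\le(L/n)e^{-x^2}$.
- If $n\le L^{1/3}$ and $2a<t$, then $Ef^2\le e^{t^2/4}\le\sqrt{nL}\,e^{-x^2/4}\le(L/n)e^{-x^2/4}$.
- If $n\le L^{1/3}$ and $2a\ge t$, then $Ef^2=e^{a^2}\Phi(t-2a)\le e^{t^2/2-(t-a)^2}\le(L/n)e^{-x^2}$.

Thus $n\operatorname{Var}\tilde\Lambda_i\to0$, and $\prod_i\tilde\Lambda_i\to1$ in $L^2$. The likelihood ratio dominates this product and has mean 1, so it tends to 1 in $L^1$. The power is therefore at most $\alpha+o(1)$. The trivial test attains $\alpha$, which completes (b).

## 6. Proofs of Theorem 2(c) and Proposition 3

**Theorem 2(c).** If the claim failed, the ratio of the two sides would tend to $0$ or $\infty$ along some sequence of triples $(n,m,T)$. We may assume that $L\to\infty$ or that $L$ is bounded.

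If $L\to\infty$, pass to a subsequence covered by (a) or (b). In (a), $\rho^*\asymp\sqrt{nL}$. In (b), $\rho^*\sim(n-1)b\asymp n\log(L/n)$. Both agree with the claimed order.

If $L$ is bounded, Lemma 5 gives $\rho^*\le C\sqrt n$. For the converse, put $\lfloor n/2\rfloor$ breaks at $m$ and the rest at $T-m$, with amplitudes $\pm a$. Every admissible point is at distance at least $L/2$ from one of the two ends, and $L\ge\log2$. So $D\ge\lfloor n/2\rfloor a^2/2$. The second moment calculation of §2.6 gives $\rho^*\ge c\sqrt n$. This also agrees with the claimed order, a contradiction. ∎

**Proposition 3.** The statistic is
$$LR=\sum_i\max_kX_i(k)^2-\max_k\sum_iX_i(k)^2.$$
First let $\theta=0$. Since $\|v_kv_k'-v_lv_l'\|_F^2\le4|s_k-s_l|$, the bounds (1) and (2) show that the second term is $n+O_P(\sqrt n)$.

The variables $X_i(m)$ and $X_i(T-m)$ have correlation $e^{-L}\le1/2$. Hence
$$E\max\{X_i(m)^2,X_i(T-m)^2\}=1+\tfrac2\pi\sqrt{1-e^{-2L}}>1.55.$$
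So $P(LR>n/2)\to1$, which proves the first claim.

For the second claim, give equation $n$ a break at $T-m$ with $a_n^2=n/3$. Give all other equations breaks at $m$. Take these so large that $D=D(m)$ and, with probability tending to one, each of their squared CUSUMs is maximized at $m$.

Then $D=a_n^2(1-e^{-2L})\ge n/4$. On that event,
$$LR\le\max_kX_n(k)^2\le n/3+O_P(\sqrt n),$$
so $P(LR>n/2)\to0$. ∎
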